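\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Non-spherical solutions of a free boundary problem for homogeneous bodies with constant surface gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study homogeneous bodies $\Omega\subset\R^d$ whose Newtonian potential $U$ satisfies $|\nabla U|=\mathrm{const}$ on $\partial\Omega$. By a theorem of Fraenkel, only balls have $U=\mathrm{const}$ on the boundary. We show that the corresponding statement for the field strength is false in every dimension. For $d\ge3$ we construct real-analytic solid tori $\Sp^{d-2}\times\D$ with constant surface gravity, in families of arbitrarily large dimension modulo similarities, although every solution close to a ball is a ball. The tori are obtained from planar solutions which bifurcate from the disc in the directions of the inner functions of the Bergman space.
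\\
{2020 MR Subject Classification:} 35R35, 35N25, 31B20, 30H20
\end{abstract}

\section{Introduction}

A body of uniform density attracts the points of its own surface, and one may ask how much of its shape can be read from this attraction. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with outward unit normal $\nu$, and let $\Gamma$ be the fundamental solution of $-\Delta$. In suitable units the gravitational potential of $\Omega$ is
$$
U(x)=\int_\Omega\Gamma(x-y)\,dy,\qquad -\Delta U=\chi_\Omega ,
$$
and by the divergence theorem the acceleration of gravity is
\begin{equation}\label{field}
\nabla U(x)=-\int_{\partial\Omega}\Gamma(x-y)\nu(y)\,dS(y),\qquad x\in\R^d.
\end{equation}
A plumb line measures the direction of $\nabla U$, and a spring balance measures its length. The plumb line is everywhere normal to a connected surface exactly when $U$ is constant on it. The spring balance has the same reading everywhere exactly when
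\begin{equation}\label{P}
|\nabla U|=c\quad\text{on }\partial\Omega
\end{equation}
for some constant $c$. We then say that $\Omega$ has \emph{constant surface gravity}. Balls have this property, and the question considered here is whether other bodies have it.

For the related conditions the answer is known, and it is the ball. Fraenkel \cite{Fr} proved this when $U$ is constant on $\partial\Omega$; his theorem was extended to Riesz potentials by Reichel \cite{Re09} and by Lu and Zhu \cite{LZ}. Aharonov, Schiffer and Zalcman \cite{ASZ} proved it when the exterior field is that of a point mass. Reichel \cite{Re97} proved it for conductors in equilibrium with constant surface charge, that is, when both the potential and the field strength are constant on the boundary. Prescribing the field strength alone goes back to Backus \cite{Ba}, who studied the determination of an exterior harmonic function from the modulus of its gradient on a known surface. In \eqref{P} the surface is the unknown.

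The method of moving planes does not apply to \eqref{P}, since $|\nabla U|$ is not monotone with respect to the domain. In the plane, the classical formula for the interior field shows that all ellipses satisfy \eqref{P}. To our knowledge, no body other than a ball was known to satisfy \eqref{P} in any dimension $d\ge3$, and no symmetry theorem was known either.

We shall prove that for every $d\ge3$ the problem \eqref{P} has real-analytic solutions diffeomorphic to $\Sp^{d-2}\times\D$, where $\D$ is the unit disc, and that they form families of arbitrarily large dimension (Theorem \ref{thm-ring}). Thus a homogeneous planet in $\R^3$ can have the same gravity at all points of its surface without being round. Such bodies cannot be found near a ball (Theorem \ref{thm-ball}). Our examples are thin rings, and their cross-sections are perturbations of new planar solutions (Theorem \ref{thm-plane}). We do not decide whether a solution in dimension $d\ge3$ which is convex, or diffeomorphic to a ball, must be a ball.

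Perturbing a planar domain into a thin ring is a classical device; see \cite{Fr70} for vortex rings. Three points need attention here. First, a ring pulls itself towards its axis, and this force has to be compensated by the shape of the cross-section, so we need planar solutions with a surjective linearization. The disc is as far from this as possible: modulo constants, its linearization is zero. Second, we therefore have to bifurcate from the disc with an infinite-dimensional kernel, which we do by rescaling to the quadratic term, as in the blowing-up method of \cite{BMS}. The zeros of this term turn out to be the multiples of the inner functions of the Bergman space, studied by Hedenmalm \cite{He}, and at these zeros a positive definite operator provides the required surjectivity. Third, the field of a ring depends on its thickness $\ep$ through $\ep\log\ep$, and the expansion has to hold without loss of derivatives. We obtain it in a weighted Wiener algebra, which also gives the analyticity of the boundary.

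Section 2 contains the auxiliary material. Balls are treated in Section 3. Section 4 is devoted to the expansion of the field for nearly circular planar domains and for thin rings, and the non-spherical solutions are constructed in Section 5.

\section{Preliminaries}

We begin with the function spaces and the Bergman inner functions, continue with two lemmas, and finally quote a result on layer potentials.

Let $\mu$ be the normalized arc length on $\T=\partial\D$. Given $\sigma>1$ and $j=0,1$, denote by $A^j$ the Banach algebra of functions $u=\sum_{m\in\mathbb Z}u_ms^m$ on $\T$ with
$$
\|u\|_j=\sum_m(1+|m|)^j\sigma^{|m|}|u_m|<\infty .
$$
Denote by $\mathcal A$ the Banach algebra of functions $q=\sum q_{lm}s^l\tau^m$ on $\T^2$ with $\|q\|_{\mathcal A}=\sum\sigma^{|l|+|m|}|q_{lm}|<\infty$. All these functions are real analytic, and complex conjugation is an isometry of each space. A prime means $d/ds$, so that $\|u\|_1\le\|u\|_0+\sigma\|u'\|_0$. We write $\Pi u=u-\int u\,d\mu$, and $P_+u$, $P_-u$ for the parts of $u$ with $m>0$ and $m<0$. The harmonic extension of $u$ to $\D$ is $\tilde u$. We shall use the real Banach spaces
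$$
X=P_+A^1,\qquad Y^j=\Big\{u\in A^j:\ u\text{ is real},\ \int u\,d\mu=0\Big\}.
$$
Elements of $X$ are also regarded as holomorphic functions on $\D$.

For a bounded function $w$ on $\D$, its balayage $\B w$ is the function on $\T$ determined by
\begin{equation}\label{bal}
\int_\T u\,\B w\,d\mu=\frac1\pi\int_\D\tilde u\,w\,dA\qquad\text{for all }u\in C(\T).
\end{equation}
Integration in polar coordinates gives
\begin{equation}\label{mono}
\B(z^j\bar z^l)=\frac{s^{j-l}}{\max(j,l)+1},\qquad j,l\ge0 .
\end{equation}
A holomorphic function $\omega$ on $\D$ is \emph{inner} (for the Bergman space) if
\begin{equation}\label{inner}
\frac1\pi\int_\D z^m|\omega|^2\,dA=\delta_{m0},\qquad m=0,1,2,\dots
\end{equation}
For bounded $\omega$ this means $\B|\omega|^2=1$. We call an inner function \emph{admissible} if it is holomorphic near $\overline\D$ and has no zero on $\T$. The functions $\sqrt{N+1}\,z^N$, $N\ge0$, are admissible. More generally, by \cite{He} (see also \cite{DKSS}), every finite subset of $\D$, with any multiplicities, is the exact zero set in $\D$ of an admissible inner function.

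Whenever an admissible $\omega$ is given, we choose $\sigma>1$ so that $\omega$ is holomorphic near $\{|z|\le\sigma\}$ and has no zero in $\{1/\sigma\le|z|\le\sigma\}$. Then $\omega\in A^1$, and $|\omega|^2$ is invertible in $A^0$.

\begin{lemma}\label{lem-T}
If $\omega$ is an admissible inner function, then $Tu=\B(|\omega|^2\tilde u)$ defines an isomorphism from $Y^0$ onto $Y^1$.
\end{lemma}

\begin{proof}
Let $\Lambda:A^1\to A^0$ be the isometric isomorphism $s^m\mapsto(1+|m|)s^m$. Write $\omega=\sum\omega_jz^j$ and $Ku=\Lambda Tu-|\omega|^2u$. For $m\ge0$, \eqref{mono} yields
$$
Ks^m=-\sum_{j,l\ge0}\omega_j\bar\omega_l\,\frac{\min(m+j,l)}{\max(m+j,l)+1}\,s^{m+j-l}.
$$
The fraction is at most $l/(m+1)$. Since $K$ commutes with conjugation, we get
$$
\|Ks^m\|_0\le\frac{\|\omega\|_0\|\omega\|_1}{|m|+1}\,\|s^m\|_0,\qquad m\in\mathbb Z .
$$
As $A^0$ is a weighted $\ell^1$ space, $K$ is a norm limit of operators of finite rank. Multiplication by $|\omega|^2$ is invertible, so $T:A^0\to A^1$ is Fredholm of index zero. By \eqref{bal},
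$$
\int_\T\bar u\,Tu\,d\mu=\frac1\pi\int_\D|\tilde u|^2|\omega|^2dA .
$$
Hence $T$ is injective, and therefore bijective. It commutes with conjugation, and \eqref{inner} shows that $\int Tu\,d\mu=\tilde u(0)=\int u\,d\mu$. Thus $T$ maps $Y^0$ onto $Y^1$.
\end{proof}

The next lemma describes the potential of a thin ring near the ring.

\begin{lemma}\label{lem-J}
For $a>0$ and $j=0,1$, let
$$
J_j(\xi)=\int_0^1(1-2v)^j\big(v(1-v)\big)^{a-1}(v+\xi)^{-a}\,dv .
$$
Then $J_j(\xi)=-a_j(\xi)\log\xi+b_j(\xi)$ for small $\xi>0$, where $a_j$ and $b_j$ are real analytic near $0$ and $a_j(0)=1$.
\end{lemma}

\begin{proof}
Put $w(v)=(1-2v)^j(1-v)^{a-1}=\sum w_lv^l$, so that $w_0=1$. The integral over $(1/2,1)$ is analytic in $\xi$ near $0$. So is the integral over $(0,2\xi)$, which equals $\int_0^2y^{a-1}(1+y)^{-a}w(\xi y)\,dy$. On $(2\xi,1/2)$ the integrand is the uniformly convergent series
$$
\sum_{m,l\ge0}\binom{-a}{m}w_l\,\xi^mv^{l-m-1},
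$$
whose coefficients grow at most polynomially. The integral of $\xi^mv^{l-m-1}$ over this interval is
$$
\frac{2^{-l}(2\xi)^m-2^{-m}(2\xi)^l}{l-m}\quad\text{if }l\ne m,\qquad
-\xi^m\log(4\xi)\quad\text{if }l=m.
$$
Summation gives the assertion, with $a_j(\xi)=\sum_m\binom{-a}{m}w_m\xi^m$.
\end{proof}

The following theorem of Lanza de Cristoforis and Rossi is needed only in Section 3.

\begin{theorem}[\cite{LR}]\label{thm-LR}
Let $0<\alpha<1$. The map which takes $(\phi,\varrho)$ to the function
$$
\theta\longmapsto\int_{\phi(\Sp^{d-1})}\Gamma(\phi(\theta)-y)\,\varrho(\phi^{-1}(y))\,dS(y)
$$
is real analytic, with values in $C^{1,\alpha}(\Sp^{d-1})$, for $\phi$ in the open set of embeddings in $C^{1,\alpha}(\Sp^{d-1},\R^d)$ and $\varrho\in C^{0,\alpha}(\Sp^{d-1})$.
\end{theorem}

\section{Radially symmetric solutions}

Inside a ball of radius $R$ centered at $0$ we have $\nabla U=-x/d$, so \eqref{P} holds with $c=R/d$. We show in this section that balls are locally the only solutions when $d\ge3$, and that they have the largest surface gravity for their volume. For a function $h>-1$ on $\Sp^{d-1}$, let $\Omega_h=\{r\theta:\ 0\le r<1+h(\theta)\}$.

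\begin{theorem}\label{thm-ball}
(i) Let $d\ge3$ and $0<\alpha<1$. If $\|h\|_{C^{1,\alpha}}$ is small enough and $\Omega_h$ satisfies \eqref{P}, then $\Omega_h$ is a ball.

(ii) Let $d\ge2$, and let $\Omega$ be a bounded smooth domain which satisfies \eqref{P} and has the volume of a ball of radius $R$. If $\R^d\setminus\overline\Omega$ is connected, then $c\le R/d$, with equality only when $\Omega$ is a ball.
\end{theorem}

\begin{proof}
(i) Let $g_h(\theta)$ be the value of $-\nabla U$ for the body $\Omega_h$ at the point $(1+h(\theta))\theta$. By \eqref{field} and Theorem \ref{thm-LR}, the map $h\mapsto|g_h|$ is analytic from a neighborhood of $0$ in $C^{1,\alpha}$ into $C^{1,\alpha}$. To compute its derivative $L$ at $0$, put $x=(1+th(\theta))\theta$ and compare $\Omega_{th}$ with the centered ball whose boundary passes through $x$:
$$
g_{th}(\theta)=\frac xd+\frac1{|\Sp^{d-1}|}\int_{\Sp^{d-1}}\int_{1+th(\theta)}^{1+th(\vartheta)}\frac{x-r\vartheta}{|x-r\vartheta|^d}\,r^{d-1}\,dr\,d\vartheta .
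$$
The inner integral is $O(|t|\,|\theta-\vartheta|^{2-d})$, so dominated convergence applies to the difference quotient in $t$. Since $\theta\cdot(\theta-\vartheta)=|\theta-\vartheta|^2/2$, we obtain
$$
Lh(\theta)=\frac{h(\theta)}d+\frac1{2|\Sp^{d-1}|}\int_{\Sp^{d-1}}\frac{h(\vartheta)-h(\theta)}{|\theta-\vartheta|^{d-2}}\,d\vartheta .
$$
The single layer operator $\mathcal S$ of the unit sphere is compact on $C^{1,\alpha}$, and it multiplies spherical harmonics of degree $l$ by $1/(2l+d-2)$. Therefore $L=\frac{d-2}2(\mathcal S-\frac1d)$, and its eigenvalues are
\begin{equation}\label{eig}
-\frac{(d-2)(l-1)}{d(2l+d-2)},\qquad l=0,1,2,\dots
\end{equation}

Let $P$ be the $L^2$ projection onto the harmonics of degree at most one. By \eqref{eig} and the Fredholm alternative, $L$ is invertible on $\ker P$. The implicit function theorem shows that a small solution of $(I-P)|g_h|=0$ is uniquely determined by $Ph$. The balls with center $x_0$ near $0$ and radius $R$ near $1$ are solutions. For them $Ph=R-1+x_0\cdot\theta+O(|x_0|^2)$, so they realize all small values of $Ph$. This proves (i).

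(ii) The function $v=|\nabla U|^2$ is subharmonic and smooth up to the boundary on each side of $\partial\Omega$, and it tends to zero at infinity. Also $c>0$, since otherwise $\nabla U=0$ in $\Omega$. Denote interior and exterior limits by $-$ and $+$. The maximum principle and Hopf's lemma give $\partial_\nu v^-\ge0>\partial_\nu v^+$. As $D^2U^--D^2U^+=-\nu\otimes\nu$, it follows that
$$
0<\partial_\nu v^--\partial_\nu v^+=-2\,\partial_\nu U\quad\text{on }\partial\Omega .
$$

We now use the Alexandrov--Bakelman--Pucci argument, as in \cite{Ca}. Let $|p|<c$. If $U+p\cdot x$ attained its maximum over $\overline\Omega$ on $\partial\Omega$, then $p=b\nu-\nabla U$ there for some $b\ge0$, and $\partial_\nu U<0$ would give $|p|\ge c$. Hence the image under $-\nabla U$ of the set $E=\{x\in\Omega:D^2U\le0\}$ contains the ball $B_c$. The area formula and the inequality of arithmetic and geometric means give
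$$
|B_c|\le\int_E\det(-D^2U)\,dx\le d^{-d}|\Omega| ,
$$
that is, $c\le R/d$. If equality holds, then $D^2U=-I/d$ in $\Omega$. Thus $\nabla U=-(x-x_0)/d$ for some $x_0$, and \eqref{P} says that $\partial\Omega$ lies on a sphere.
\end{proof}

\section{Linearized problem and expansion of the field}

For $d=2$ the numbers \eqref{eig} with $l\ge1$ all vanish. In this section we confirm this degeneracy, compute the first term which does not vanish, and then compare the field of a thin ring with that of its cross-section.

We identify $\R^2$ with $\mathbb C$ and describe planar domains by their exterior conformal maps, as is customary for vortex patches \cite{HMV}. For $f=\sum_{m\ge1}f_ms^m\in X$, let
$$
\gamma(s)=\gamma_f(s)=s+\overline{f(s)}=s+\sum_{m\ge1}\bar f_ms^{-m},\qquad s\in\T .
$$
Then
\begin{equation}\label{dd}
\frac{\gamma(s)-\gamma(\tau)}{s-\tau}=1+\delta_f(s,\tau),\qquad
\delta_f=-\sum_{m\ge1}\bar f_m\sum_{j=1}^ms^{-j}\tau^{j-m-1},
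\end{equation}
and $\|\delta_f\|_{\mathcal A}\le\sigma\|f\|_1$. We always assume $\sigma\|f\|_1<1/2$. By \eqref{dd}, the series for $\gamma$ is univalent on $\{|s|>1/\sigma\}$. Thus $\gamma(\T)$ is an analytic Jordan curve. It bounds a domain $D_f$, and $\gamma$ is the exterior conformal map of $D_f$.

On this curve, the outward normal times the element of length is $2\pi n\,d\mu$, where $n(s)=s\gamma'(s)$. Set
$$
S_fu(s)=-\int_\T\log|\gamma(s)-\gamma(\tau)|^2\,u(\tau)\,d\mu(\tau).
$$
By \eqref{field}, the potential $U$ of $D_f$ satisfies
\begin{equation}\label{G}
G(f):=-2\,(U_{x_1}+iU_{x_2})\circ\gamma=S_fn .
\end{equation}
Consequently $D_f$ has constant surface gravity if and only if
$$
F(f):=\Pi\,|G(f)|^2=0 .
$$

\begin{lemma}\label{lem-S}
The map $f\mapsto S_f$ is real analytic near $0\in X$, with values in $\mathcal L(A^0,A^1)$. In particular, $G$ and $F$ are real analytic near $0$, with values in $A^1$ and $Y^1$ respectively.
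\end{lemma}

\begin{proof}
By \eqref{dd},
$$
\log|\gamma(s)-\gamma(\tau)|^2=\log|s-\tau|^2+\ell+\bar\ell,\qquad \ell=\log(1+\delta_f).
$$
The kernel $-\log|s-\tau|^2$ annihilates constants and sends $s^m$ to $s^m/|m|$ for $m\neq0$, so it maps $A^0$ boundedly into $A^1$. By conjugation, it remains to treat the operator $L_f$ with kernel $\ell$.

A kernel in $\mathcal A$ defines an operator on $A^0$ of no larger norm, and $\ell\in\mathcal A$ depends analytically on $f$. Hence $f\mapsto L_f\in\mathcal L(A^0)$ is analytic. Next,
$$
\partial_s\ell=\frac{q(s,\tau)}{s-\tau},\qquad q=\frac{\gamma'(s)}{1+\delta_f(s,\tau)}-1 .
$$
Here $q\in\mathcal A$ depends analytically on $f$, and $q(s,s)=0$. Therefore $(L_fu)'=M_qu$, where for any $q\in\mathcal A$ we define
$$
M_qu(s)=\int_\T\frac{q(s,\tau)-q(s,s)}{s-\tau}\,u(\tau)\,d\mu(\tau).
$$
If $q=s^l\tau^m$ and $u=\tau^j$, then $M_qu$ is either $0$ or $\pm s^{l+m+j-1}$. Hence $\|M_qu\|_0\le\sigma\|q\|_{\mathcal A}\|u\|_0$. As $M_q$ is linear in $q$, the map $f\mapsto M_q\in\mathcal L(A^0)$ is analytic too, and the first assertion follows. The second one holds because $n\in A^0$ is affine in $f$ and $A^1$ is an algebra.
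\end{proof}

\begin{lemma}\label{lem-Q}
We have $F(0)=0$ and $DF(0)=0$, and
\begin{equation}\label{Q}
F(f)=-\Pi\,\B|f'|^2+O(\|f\|_1^3)\quad\text{in }Y^1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $-4\partial_zU$ is continuous on $\mathbb C$. It is holomorphic outside $\overline{D_f}$ and vanishes at infinity, while $\bar z+4\partial_zU$ is holomorphic in $D_f$. Its boundary values are $C:=\overline{G(f)}$. Thus $C=P_-C$, and
\begin{equation}\label{mom}
\oint_\T(\bar\gamma-C)\,\gamma^m\gamma'\,ds=0,\qquad m\ge0 .
\end{equation}
Replace $f$ by $tf$ with real $t$. By Lemma \ref{lem-S}, $C=s^{-1}+tC_1+t^2C_2+O(t^3)$, and $C_j=P_-C_j$. Moreover,
$$
\bar\gamma-C=t(f-C_1)-t^2C_2+O(t^3),\qquad \gamma^m\gamma'=s^m+t(s^m\bar f)'+O(t^2).
$$
The terms of order $t$ in \eqref{mom} give $C_1=0$. After an integration by parts, those of order $t^2$ give $\oint(C_2+f'\bar f)s^m\,ds=0$ for all $m\ge0$. Hence $C_2=-P_-(f'\bar f)$, and
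$$
|C|^2=|sC|^2=1-2t^2\Re\big(sP_-(f'\bar f)\big)+O(t^3).
$$
Write $f'=\sum_{j\ge0}c_js^j$, so that $\bar f=\sum_{l\ge0}\bar c_ls^{-l-1}/(l+1)$. Then
$$
sP_-(f'\bar f)=\sum_{j\le l}\frac{c_j\bar c_l}{l+1}\,s^{j-l}.
$$
By \eqref{mono}, twice the real part of this sum differs from $\B|f'|^2$ by a constant. We have found the Taylor polynomial of degree two of the analytic map $F$, and \eqref{Q} follows.
\end{proof}

We turn to rings. Let $d=k+2$ with $k\ge1$, and for small $\ep>0$ define
\begin{equation}\label{ring}
\Omega_{\ep,f}=\big\{(x',x_d)\in\R^{k+1}\times\R:\ |x'|-\ep^{-1}+ix_d\in D_f\big\}.
\end{equation}
Its potential $U$ depends only on $r=|x'|$ and $x_d$. Let $G_\ep(f)(s)$ be the value of $-2(U_r+iU_{x_d})$ at $r+ix_d=\ep^{-1}+\gamma(s)$. Then $\Omega_{\ep,f}$ satisfies \eqref{P} if and only if $\Pi|G_\ep(f)|^2=0$.

\begin{lemma}\label{lem-R}
There exist $\ep_0>0$, a neighborhood $V$ of $0$ in $X$, and $C^1$ maps $R_1,R_2:(-\ep_0,\ep_0)\times V\to A^1$ such that
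$$
G_\ep(f)=G(f)+\ep R_1(\ep,f)+(\ep\log\ep)\,R_2(\ep,f),\qquad 0<\ep<\ep_0,\ f\in V.
$$
\end{lemma}

\begin{proof}
Take two points $x=\gamma(s)$ and $y=\gamma(\tau)$ of $\partial D_f$, and put $r=\ep^{-1}+\Re x$, $\rho=\ep^{-1}+\Re y$. For $e,\vartheta\in\Sp^k$ with $e\cdot\vartheta=\cos\varphi$, the squared distance between $(re,\Im x)$ and $(\rho\vartheta,\Im y)$ is $|x-y|^2+4r\rho\sin^2(\varphi/2)$. Recall that $\Gamma=|\cdot|^{-k}/(k|\Sp^{k+1}|)$ and $k|\Sp^{k+1}|=2\pi|\Sp^{k-1}|$. Integrating first over $\vartheta$ in \eqref{field}, we find
\begin{equation}\label{Gep}
G_\ep(f)(s)=\int_\T\big(K_1\Re n(\tau)+iK_0\Im n(\tau)\big)\,d\mu(\tau),
\end{equation}
where
$$
K_j=2\rho^k\int_0^\pi\frac{\cos^j\varphi\,\sin^{k-1}\varphi\,d\varphi}{\big(|x-y|^2+4r\rho\sin^2(\varphi/2)\big)^{k/2}} .
$$
The substitution $v=\sin^2(\varphi/2)$ gives $K_j=(\rho/r)^{k/2}J_j(\xi)$, with $J_j$ as in Lemma \ref{lem-J} for $a=k/2$, and
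$$
\xi=\frac{|\ep x-\ep y|^2}{4(1+\ep\Re x)(1+\ep\Re y)} .
$$
By that lemma,
\begin{equation}\label{K}
K_j=-\Phi_j(\ep x,\ep y)\big(\log|x-y|^2+2\log\ep\big)+\Psi_j(\ep x,\ep y),
\end{equation}
where $\Phi_j$ and $\Psi_j$ are real analytic near $0\in\R^4$ and $\Phi_j(0,0)=1$.

Insert \eqref{K} into \eqref{Gep}, and expand $\Phi_j$ and $\Psi_j$ in power series. For a multi-index $\beta$, write $\gamma^\beta=(\Re\gamma)^{\beta_1}(\Im\gamma)^{\beta_2}$. Each term of the resulting series is a Taylor coefficient times $\ep^{|\beta|+|\beta'|}$ times one of
$$
\gamma^\beta S_f(\gamma^{\beta'}n_*),\qquad \gamma^\beta\int\gamma^{\beta'}n_*\,d\mu,\qquad 2(\log\ep)\,\gamma^\beta\int\gamma^{\beta'}n_*\,d\mu,
$$
up to a factor $\pm1$ or $\pm i$, where $n_*$ is $\Re n$ or $\Im n$. By Lemma \ref{lem-S} and the algebra property, the first two expressions and their derivatives in $f$ are bounded in $A^1$ by $M^{1+|\beta|+|\beta'|}$ on a small ball $V$, for some constant $M$. The Taylor coefficients obey a bound of the same form. Since $\Phi_j(0,0)=1$ and $\int n\,d\mu=0$, the terms with $\beta=\beta'=0$ add up to $S_fn=G(f)$. The other terms, divided by $\ep$ or by $\ep\log\ep$, form two series which converge uniformly, together with their first derivatives in $(\ep,f)$, for small $|\ep|$. Their sums are $R_1$ and $R_2$.
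\end{proof}

\section{Symmetry-breaking solutions}

We now solve the equation $F(f)=0$ near the disc and then continue its solutions to thin rings.

Fix an admissible inner function $\omega$, with $N\ge0$ zeros in $\D$ counted with multiplicity, and choose $\sigma$ as in Section 2. Let $\mathcal P_N$ be the space of complex polynomials of degree less than $N$, with any norm $|\cdot|$; in particular $\mathcal P_0=\{0\}$. For $u\in Y^0$ the holomorphic function $p_u=2P_+u$ satisfies $p_u(0)=0$ and $\Re p_u=\tilde u$. We look for $f$ in the form $t\psi(\lambda,u)$, where $t\in\R$, $\lambda\in\mathcal P_N$ and
\begin{equation}\label{ansatz}
\psi(\lambda,u)(z)=\int_0^z(\omega+\lambda)(1+p_u)\,d\zeta .
\end{equation}
The map $\psi:\mathcal P_N\times Y^0\to X$ is analytic. If $\lambda$ and $u$ are small, then $|p_u|<1$ on $\overline\D$. The zeros of $\psi'$ in $\D$ are then those of $\omega+\lambda$, and there are $N$ of them by Rouch\'e's theorem.

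By Lemmas \ref{lem-S} and \ref{lem-Q}, the map
$$
H(t,\lambda,u)=t^{-2}F\big(t\psi(\lambda,u)\big)\in Y^1
$$
extends analytically to $t=0$, and
$$
H(0,\lambda,u)=-\Pi\,\B\big(|\omega+\lambda|^2|1+p_u|^2\big).
$$
Since $\omega$ is inner, $H(0,0,0)=0$. Furthermore,
$$
D_uH(0,0,0)u=-2\,\Pi\,\B(|\omega|^2\tilde u)=-2Tu ,
$$
and this is an isomorphism from $Y^0$ onto $Y^1$ by Lemma \ref{lem-T}. The implicit function theorem provides an analytic map $u(t,\lambda)$, defined for small $(t,\lambda)$, such that $u(0,0)=0$,
\begin{equation}\label{nondeg}
H(t,\lambda,u(t,\lambda))=0,\qquad\text{and}\qquad D_uH(t,\lambda,u(t,\lambda))\ \text{is invertible}.
\end{equation}
Put $f_{t,\lambda}=t\psi(\lambda,u(t,\lambda))$.

\begin{theorem}\label{thm-plane}
Let $\omega$ be an admissible inner function. For all small $t\neq0$ and $\lambda\in\mathcal P_N$, the planar domain $D_{f_{t,\lambda}}$ has constant surface gravity and is not a disc. Its boundary is real analytic and strictly convex, and
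$$
f_{t,0}'=t\omega+O(t^2).
$$
Conversely, suppose that $f_j\to0$ in $X$, that $f_j\ne0$, and that each $D_{f_j}$ has constant surface gravity. If $f_j/\|f_j\|_1\to f$ in $X$, then $f'$ is a nonzero multiple of an inner function.
\end{theorem}

\begin{proof}
By \eqref{nondeg}, $F(f_{t,\lambda})=0$. The domain is not a disc, because the exterior conformal map of a disc is affine and $f_{t,\lambda}\ne0$. As $\sigma>1$, the norm of $A^1$ dominates the $C^2$ norm, so the boundary has positive curvature for small $t$. The expansion of $f'_{t,0}$ follows from \eqref{ansatz} and $u(t,0)=O(t)$.

For the converse, divide the equation $F(f_j)=0$ by $\|f_j\|_1^2$ and use \eqref{Q}. In the limit $\Pi\B|f'|^2=0$, and $f\neq0$.
\end{proof}

For $\omega=1$ these domains are ellipses. For $N\ge1$ they are not, since $f'$ is constant for an ellipse, whereas $f_{t,\lambda}'$ has $N$ zeros. By Hedenmalm's theorem quoted in Section 2, these zeros can be placed arbitrarily in $\D$.

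It remains to pass to dimension $d\ge3$. Treating $\ep\log\ep$ as an independent variable $\eta$, define
$$
\mathcal F(\ep,\eta,f)=\Pi\,\big|G(f)+\ep R_1(\ep,f)+\eta R_2(\ep,f)\big|^2 .
$$
By Lemma \ref{lem-R}, $\mathcal F$ is a $C^1$ map into $Y^1$, and $\mathcal F(0,0,f)=F(f)$. Fix a small $t>0$ and consider the equation
$$
\mathcal F\big(\ep,\eta,t\psi(\lambda,u)\big)=0 .
$$
It holds at $\ep=\eta=0$, $\lambda=0$, $u=u(t,0)$. At that point its derivative in $u$ is $t^2D_uH(t,0,u(t,0))$, which is invertible by \eqref{nondeg}. Hence it has a locally unique solution $u=u_t(\ep,\eta,\lambda)$ of class $C^1$, and $u_t(0,0,\lambda)=u(t,\lambda)$. Set
\begin{equation}\label{sol}
f_{t,\lambda,\ep}=t\psi\big(\lambda,u_t(\ep,\ep\log\ep,\lambda)\big).
\end{equation}
This leads to our main result.

\begin{theorem}\label{thm-ring}
Let $d\ge3$, and let $\omega$ be an admissible inner function with $N$ zeros, for instance $\omega=\sqrt{N+1}\,z^N$. For every sufficiently small $t>0$ there is $\ep_t>0$ such that, for $0<\ep<\ep_t$ and $|\lambda|<\ep_t$, the body $\Omega_{\ep,f}\subset\R^d$ given by \eqref{ring} and \eqref{sol} satisfies
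$$
|\nabla U|=\mathrm{const}\quad\text{on }\partial\Omega_{\ep,f}.
$$
This body is diffeomorphic to $\Sp^{d-2}\times\D$, its boundary is real analytic, its cross-section is strictly convex, and
$$
\|f_{t,\lambda,\ep}-f_{t,\lambda}\|_1=O(\ep|\log\ep|)\quad\text{as }\ep\to0 .
$$
The bodies depend continuously on the $2N+1$ real parameters $(\ep,\lambda)$, and each similarity class occurs at most twice among them.
\end{theorem}

\begin{proof}
By construction and Lemma \ref{lem-R}, $\Pi|G_\ep(f_{t,\lambda,\ep})|^2=0$, which is \eqref{P}. The estimate and the continuity hold because $u_t$ is of class $C^1$. The geometric properties follow from the smallness of $f_{t,\lambda,\ep}$ in $X$, as in Theorem \ref{thm-plane}.

We verify the last assertion. The centroid of $\Omega_{\ep,f}$ lies on its axis. For small $\ep$, the direction of the axis is the unique direction of least second moment about the centroid. A similarity between two bodies $\Omega_{\ep,f}$ and $\Omega_{\hat\ep,\hat f}$ of the family therefore maps axis to axis. In the variable $\zeta=r+ix_d$ it acts by $\zeta\mapsto\kappa\zeta+ib$ or by $\zeta\mapsto\kappa\bar\zeta+ib$, with $\kappa>0$ and $b\in\R$.

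The exterior conformal map of the first cross-section, normalized to have positive derivative at infinity, is $\ep^{-1}+s+\sum\bar f_ms^{-m}$. Since this normalized map is unique, we get $\kappa=1$, $b=0$ and $\hat\ep=\ep$, and either $\hat f(z)=f(z)$ or $\hat f(z)=\overline{f(\bar z)}$.

Finally, $f$ determines $\lambda$. Indeed, if $\lambda$ and $\hat\lambda$ give the same $f$, then $\omega+\lambda$ and $\omega+\hat\lambda$ have the same $N$ zeros in $\D$, with multiplicities. The polynomial $\lambda-\hat\lambda$ has degree less than $N$ and vanishes at these zeros, so it is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASZ} D. Aharonov, M. M. Schiffer and L. Zalcman, Potato kugel, Israel J. Math. 40 (1981), 331--339.

\bibitem{Ba} G. E. Backus, Application of a non-linear boundary-value problem for Laplace's equation to gravity and geomagnetic intensity surveys, Quart. J. Mech. Appl. Math. 21 (1968), 195--221.

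\bibitem{BMS} M. Buchner, J. Marsden and S. Schecter, Applications of the blowing-up construction and algebraic geometry to bifurcation problems, J. Differential Equations 48 (1983), 404--433.

\bibitem{Ca} X. Cabr\'e, Elliptic PDE's in probability and geometry: symmetry and regularity of solutions, Discrete Contin. Dyn. Syst. 20 (2008), 425--457.

\bibitem{DKSS} P. Duren, D. Khavinson, H. S. Shapiro and C. Sundberg, Contractive zero-divisors in Bergman spaces, Pacific J. Math. 157 (1993), 37--56.

\bibitem{Fr70} L. E. Fraenkel, On steady vortex rings of small cross-section in an ideal fluid, Proc. Roy. Soc. London Ser. A 316 (1970), 29--62.

\bibitem{Fr} L. E. Fraenkel, An Introduction to Maximum Principles and Symmetry in Elliptic Problems, Cambridge University Press, 2000.

\bibitem{He} H. Hedenmalm, A factorization theorem for square area-integrable analytic functions, J. Reine Angew. Math. 422 (1991), 45--68.

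\bibitem{HMV} T. Hmidi, J. Mateu and J. Verdera, Boundary regularity of rotating vortex patches, Arch. Ration. Mech. Anal. 209 (2013), 171--208.

\bibitem{LR} M. Lanza de Cristoforis and L. Rossi, Real analytic dependence of simple and double layer potentials upon perturbation of the support and of the density, J. Integral Equations Appl. 16 (2004), 137--174.

\bibitem{LZ} G. Lu and J. Zhu, An overdetermined problem in Riesz-potential and fractional Laplacian, Nonlinear Anal. 75 (2012), 3036--3048.

\bibitem{Re97} W. Reichel, Radial symmetry for elliptic boundary-value problems on exterior domains, Arch. Ration. Mech. Anal. 137 (1997), 381--394.

\bibitem{Re09} W. Reichel, Characterization of balls by Riesz-potentials, Ann. Mat. Pura Appl. 188 (2009), 235--245.

\end{thebibliography}

\end{document}
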